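# Single-particle excitations at the onset of many-body delocalization: continuity and bounds on critical exponents

Claude

*Autonomous unpublished manuscript*

## Abstract

The typical local density of states (LDOS) and the typical scattering rate in many-body eigenstates have been proposed as order parameters for the many-body localization transition. Numerical work on short chains suggests that they vanish continuously, as power laws, for every range of interaction. We prove bounds on these quantities that are uniform in the system size and hold at arbitrarily small broadening $\eta$. For a disordered chain with a finite-range interaction of small strength $V$, at any disorder and in any eigenstate, both are at most $C[\eta+e^{-c\ln^2(1/V)/\ln\ln(1/V)}]$. The same holds at strong disorder in any dimension. Delocalization out of the Anderson insulator is therefore continuous in these quantities and is not described by any finite exponent. For interactions $V/r^\alpha$ with $\alpha>1/2$, the order-parameter exponent of the LDOS is at least $2\alpha+3$. For disorder-driven transitions with smooth disorder, we prove that the ratio of typical to average values obeys the Chayes–Chayes–Fisher–Spencer bound $\nu\ge 2/d$, whatever its scaling dimension.

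## I. Introduction

A random potential can localize all the states of a single particle [1]. Perturbative arguments suggest that localization can survive weak interactions at finite energy density, a phenomenon called many-body localization (MBL) [2,3]. The criterion behind these arguments is statistical. When the broadening $\eta$ is removed after the thermodynamic limit, the typical scattering rate vanishes in an insulator and stays finite in a metal. The typical LDOS is expected to do the same.

How these order parameters vanish at the transition is unsettled. Jana, Chandra and Garg [4] computed their ratios of typical to average values for chains of up to 18 sites, with nearest-neighbour and power-law interactions. They concluded that the ratios vanish continuously. They also found $\nu\approx2.3$–$2.9$ for all ranges, consistent with the Chayes–Chayes–Fisher–Spencer (CCFS) bound $\nu\ge2/d$ [5]. Appealing to adiabatic continuity with the Anderson insulator, they argued for a power law. A numerical study of the Fock-space self-energy instead found an essential singularity [6].

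Much of the phase boundary is now believed to lie at $V=0$. Avalanche arguments predict ergodicity at every $V\neq0$ for power-law interactions and in dimensions $d\ge2$ [7]. For the nearest-neighbour chain, the same is predicted below a threshold disorder [8], which is numerically about 4 to 6 times the hopping [9].

Existing theorems do not control the order parameters of Ref. [4]. Proofs of MBL need strong disorder and an assumption on level statistics, or else specially distributed weak bonds [10,11]. Unconditional results establish slow dynamics near the limit of vanishing hopping [12,13], or in classical chains [14]. Chandran, Laumann and Oganesyan [15] proved $\nu\ge2/(d+2\Delta)$ for the mean of a bounded observable with scaling dimension $\Delta$ (see also [16]). That bound does not apply to a typical value, which is the exponential of the mean of an unbounded quantity.

Here we prove two results. The first bounds the typical LDOS and scattering rate at small $V$, for all large $L$ and all $\eta\le 1$, with no assumption about the many-body spectrum. On the boundary $V=0$ it establishes continuity, and for finite-range interactions it rules out a power law. The second proves the CCFS bound for typical-to-average ratios. It also improves the bound of Ref. [15] to $2/d$ for Gaussian and similar disorder.

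Section II defines the model and explains the method. Section III states the results, and Section IV discusses their scope. The proofs are in Appendices A–E.

## II. Model and Method

We consider spinless fermions on a periodic lattice of $N=L^d$ sites, with $H=H_0+VH_1$ and

$$
H_0=-t\sum_{\langle xy\rangle}(c_x^\dagger c_y+\mathrm{h.c.})+\sum_x\epsilon_xn_x,\qquad
H_1=\frac12\sum_{x\ne y}U_{xy}\left(n_x-\tfrac12\right)\left(n_y-\tfrac12\right).\tag{1}
$$

Except in Theorem 2, the $\epsilon_x$ are independent and uniform in $[-W,W]$. The interaction is symmetric, with $U_{xx}=0$ and $|U_{xy}|\le1$. Either it has finite range, in any dimension, or $d=1$ and $U_{xy}=|x-y|^{-\alpha}$ with $\alpha>1/2$. For $d=1$ these include the models of Ref. [4], with frequency measured from the effective chemical potential. The sign of $V$ plays no role, so we take $V>0$.

In an eigenstate $\Psi$ of $H$, let $G(z)$ be the retarded single-particle Green's function matrix and let $\Sigma=G_0^{-1}-G^{-1}$. The LDOS and the scattering rate at a site $o$ are

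$$
\rho=-\pi^{-1}\,\mathrm{Im}\,G_{oo}(\omega+i\eta),\qquad \Gamma=-\mathrm{Im}\,\Sigma_{oo}(\omega+i\eta).
$$

We write $\mathbb E$ for the disorder average. The bracket $\langle\cdot\rangle$ also averages over the site, the eigenstate, and $\omega$ in a fixed bin $I$ centred at zero. We use the width of the bin as the unit of energy. For $r=\rho$ or $\Gamma$ we set

$$
r_{\rm typ}=e^{\langle\ln r\rangle},\qquad r_{\rm avg}=\langle r\rangle .
$$

For finite range or $\alpha>1$, the eigenstate may be selected by **any** rule that does not depend on $\omega$. This includes the mid-spectrum window of Ref. [4]. For $1/2<\alpha\le1$, we average uniformly over the eigenstates at half filling.

Let $\varphi_a$ and $E_a$ be the real single-particle orbitals and energies of $H_0$. Our only localization input is the single-particle bound

$$
\mathbb E\,Q(x,y)\le Ae^{-|x-y|/\xi},\qquad Q(x,y)=\sum_a|\varphi_a(x)\varphi_a(y)|\le1,\tag{2}
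$$

with $A$ and $\xi$ independent of $L$. It is known for every $W>0$ in $d=1$, and for large $W/t$ in every dimension [17–19]. On a ring it follows from the result for intervals, by the resolvent identity and the equivalence with fractional-moment bounds [19].

It is convenient to treat operators as vectors, following Mori [20]. Define

$$
(X,Y)=\langle\Psi|\{X^\dagger,Y\}|\Psi\rangle,\qquad \|X\|_\Psi^2=(X,X),\qquad \mathcal LX=[X,H],
$$

and write $\mathcal L=\mathcal L_0+V\mathcal L_1$. Since $\Psi$ is stationary, $\mathcal L$ is self-adjoint once null vectors are divided out. The $c_x$ are orthonormal, and $G_{xy}=(c_y,(z-\mathcal L)^{-1}c_x)$.

Let $P$ project onto the span of the $c_x$, and put $\bar P=1-P$. By the Schur complement formula, both observables have the form

$$
r(\omega)=\int\frac{\eta\,d\mu(\lambda)}{(\lambda-\omega)^2+\eta^2}.\tag{3}
$$

Here $\mu$ is the spectral measure of $\mathcal K=\Pi\mathcal L\Pi$ in the vector $\Pi f$, with the following choices.

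| $r$ | $\Pi$ | $f$ |
|---|---|---|
| $\pi\rho$ | $1$ | $c_o$ |
| $\Gamma$ | $\bar P$ | $V\mathcal L_1c_o$ |

Because $\mathcal L_0$ preserves the span of the $c_x$, in both cases

$$
\mathcal K\Pi=\Pi(\mathcal L_0+V\mathcal M),\qquad \mathcal M=\mathcal L_1\Pi.\tag{4}
$$

We expand in $V$ at a fixed external frequency. Every denominator then has the form $\omega-\Omega$, where $\Omega$ is a signed sum of orbital energies. The average over $\omega$ controls these denominators, so no estimate on many-body level spacings is needed. We stop each term when it first becomes resonant. We then bound the stopped terms by a fractional moment, in the spirit of Ref. [18].

## III. Results

**Typical LDOS and scattering rates**: The positive constants $c,C,V_0,L_0$ below do not depend on $L$, $\eta$, $V$ or the rule that selects the eigenstate.

**Theorem 1.** *Let $d=1$ and $W>0$, or let $d\geq2$ and $W/t$ be large. For $0<V\le V_0$, $0<\eta\le1$ and $L\ge L_0$, one has $c\le\rho_{\rm avg}\le1$ and*

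$$
c\,\eta\ \le\ \frac{\rho_{\rm typ}}{\rho_{\rm avg}}\ \le\ C\,[\eta+\zeta(V)].\tag{5}
$$

*(a) For finite-range interactions,*

$$
\zeta(V)=\exp\left[-c\,\frac{\ln^2(1/V)}{\ln\ln(1/V)}\right],\tag{6}
$$

*and also $\Gamma_{\rm typ}\le C[\eta+\zeta(V)]$.*

*(b) For power-law interactions, $\zeta(V)=V^\beta$ for any fixed $\beta<2\alpha+3$. If $\alpha>1$, then also $\Gamma_{\rm typ}\le C[\eta+V^{\beta'}]$ for any fixed $\beta'<2\alpha+1$.*

The constants are uniform for $W$ in a compact subset of $(0,\infty)$ and $0\le t\le t_0$. Here $t_0$ is arbitrary for $d=1$ and small for $d\ge2$.

**Continuity and the order-parameter exponent**: Write $R=\rho_{\rm typ}/\rho_{\rm avg}$. Let $R_\infty$ be any limit point of $R$ as $L\to\infty$ and $\eta\to0$. The limits may be taken in either order, or together with $\eta$ tied to the level spacing. Theorem 1 gives

$$
R_\infty\le C\zeta(V).\tag{7}
$$

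The order parameter therefore vanishes continuously at $V=0$. For finite range it vanishes faster than every power of $V$, as does $\Gamma_{\rm typ}$. For $\alpha=1,2,3$, a law $R_\infty\sim V^\beta$ requires $\beta\ge5,7,9$ respectively.

Equation (5) also restricts finite-size scaling. Suppose $\eta$ decreases faster than any power of $L$. A scaling form $R\simeq L^{-\Delta}F(VL^{1/\nu})$ with $F\not\equiv0$ is then impossible at finite range, for all finite $\nu>0$ and $\Delta$. For power-law interactions it requires $\Delta\nu\ge2\alpha+3$.

There are three consequences for transitions driven by $W$.

1. At small fixed $V$, Eq. (7) holds on both sides of any critical disorder in the range considered. Any jump of the order parameter is thus at most $C\zeta(V)$.
2. On the line $V=t$ studied in Ref. [4], take a bin of width $W$. For large $W/t$ this gives $R\le C[\eta/W+\zeta(t/W)]$, whether or not an MBL phase exists.
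3. The proof of the lower bound in Eq. (5) works at every fixed $V$ and $W$. At fixed broadening, such as the value $0.01$ of Ref. [4], the ratio therefore cannot vanish at a finite disorder.

**Finite-size scaling of typical-to-average ratios**: We now allow any $d$, any $V$ and any interaction with $|U_{xy}|\le1$. We call the disorder *smooth* if its density $p_W$ is absolutely continuous in $W$, with $\partial_Wp_W=s\,p_W$ and $\mathbb E\,e^{|s|/s_0}\le2$ for some $s_0$ throughout the range considered. A Gaussian of width $W$ is an example.

Let $r>0$ be an observable with no explicit dependence on $W$. An overline denotes its average over sites, eigenstates and frequencies within one sample.

**Theorem 2.** *Let the disorder be smooth. Suppose that, for some fixed $b$ and all $W$ in the range considered,*

$$
\langle\ln^2r\rangle\le N^b,\qquad \mathbb E\,\bar r^{\,2}\le N^b,\qquad r_{\rm avg}\ge N^{-b}.\tag{8}
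$$

*Then $R=r_{\rm typ}/r_{\rm avg}$ satisfies*

$$
\left|\frac{d\ln R}{dW}\right|\le C\sqrt{N\ln N}\,\bigl(1+|\ln R|\bigr),\qquad
\left|\frac{d\ln r_{\rm avg}}{dW}\right|\le C\sqrt{N\ln N}.\tag{9}
$$

*If $L^\Delta R(W_c+xL^{-1/\nu})$ converges to a nonconstant function of $x$, then $\nu\ge2/d$, whatever the value of $\Delta$. The same holds with $r_{\rm avg}$ in place of $R$.*

For Gaussian disorder, the LDOS satisfies the first two conditions in Eq. (8) whenever $\eta\le1$ and $\ln(1/\eta)$ is at most polynomial in $N$. This includes broadening at the level spacing. The scattering rate satisfies them after adding a floor $e^{-N^k}$, with any fixed $k$. The third condition only asks that the average not be smaller than every power of $N$.

## IV. Conclusions and Discussions

We have shown that the single-particle order parameters of the MBL problem vanish continuously at the Anderson insulator, in the thermodynamic limit. For finite-range interactions they vanish to all orders in $V$. This is a rigorous, quantitative form of the perturbative picture of Refs. [2,3] and of the adiabatic continuity proposed in Ref. [4].

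The bound applies equally to systems believed to be ergodic. Observing $\rho_{\rm typ}\propto\eta$ is therefore not by itself evidence for MBL as long as $\eta\gtrsim\zeta(V)$.

A heuristic argument, which we have not made rigorous, suggests that the LDOS bounds are sharp where the chain is ergodic at weak coupling. The local spectrum then consists of lines and their satellites (cf. [21]), each of width about $V$. Roughly $1/V$ of them are needed to cover the band.

- For power-law interactions they come from dipoles within distance $1/V$. The farthest has weight $V^{2\alpha+4}$, which gives a density $V^{2\alpha+3}$.
- For finite range they first appear in sufficient number at order $n\sim\ln(1/V)/\ln\ln(1/V)$, with weight $V^{O(n)}$. This reproduces Eq. (6).

Several questions remain open. We have not proved that an MBL phase exists, nor decided the continuity of a disorder-driven transition at fixed $V$. For the scattering rate, Theorem 1 bounds the typical value, but we have no lower bound on the average. Finally, Theorem 2, like the bound of Ref. [15], does not cover a box distribution with sharp edges. Theorem 1 does cover it.

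## Appendix A: Expansion in localized orbitals

When $U$ is summable, we absorb a constant into $V$ so that $\sum_y|U_{xy}|\le1$. Put $d_a=\sum_x\varphi_a(x)c_x$ and $\Phi_x=\sum_yU_{xy}(n_y-\frac12)$. Then

$$
\Phi_x=\Theta_x+\sum_{a\ne b}u^x_{ab}\,d_a^\dagger d_b,\qquad
\Theta_x=\sum_au^x_{aa}\left(d_a^\dagger d_a-\tfrac12\right),\tag{A1}
$$

where $u^x_{ab}=\sum_yU_{xy}\varphi_a(y)\varphi_b(y)$. From $\mathcal L_1c_x=\Phi_xc_x$ and $\mathcal L_1\Phi_x=0$ we obtain

$$
\mathcal L_1d_a=\sum_{x,b}\varphi_a(x)\varphi_b(x)\,\Phi_xd_b,\qquad
\mathcal L_1\Theta_x=-\sum_{a\ne b}u^x_{ab}\,\mathcal L_1(d_a^\dagger d_b).\tag{A2}
$$

The rule for $d_a^\dagger$ has $-\Phi_xd_b^\dagger$ in place of $\Phi_xd_b$.

A *word* $w$ is a formal product of the *letters* $d_a$, $d_a^\dagger$ and $\Theta_x$, with an odd number of fermion letters. Each word satisfies $\mathcal L_0w=\Omega_ww$ with $\Omega_w$ real. The Leibniz rule and Eqs. (A1) and (A2) define $\mathcal L_1$ as a matrix on words. We never reorder or simplify words. Identities between formal sums remain true when the words are evaluated as operators.

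**Size of the coefficients**: Let $\psi_a(x)=|\varphi_a(x)|^{1/2}$, so that $|\varphi_a|\le\psi_a\le1$. We use the estimate

$$
|u^x_{ab}|\le\sum_yJ_{xy}D_y\,\psi_a(y)\psi_b(y)\tag{A3}
$$

in two forms.

(i) With $J=|U|$ and $D=1$, it is immediate, also for $a=b$.

(ii) For power-law interactions and $a\ne b$, it holds with

$$
J_{xy}=C(1+|x-y|)^{-\alpha-1},\qquad D_y=\sum_v(1+|y-v|)^{\alpha+1}Q(y,v)^{1/2}.
$$

To prove (ii), use orthonormality to write

$$
u^x_{ab}=\sum_{y,v}(U_{xy}-U_{xv})\,\varphi_a(v)^2\varphi_a(y)\varphi_b(y).
$$

We have $|U_{xy}-U_{xv}|\le J_{xy}(1+|y-v|)^{\alpha+1}$. This follows from the mean value theorem when $|y-v|\le|x-y|/2$, and from $|U|\le1$ otherwise. Combining it with $\varphi_a(v)^2|\varphi_a(y)|\le Q(y,v)^{1/2}\psi_a(y)$ gives (ii).

We use (ii) for the LDOS with power-law interactions, and (i) in all other cases. The slowly decaying Hartree field enters only through the single letter $\Theta_x$. By Eq. (A2), its commutator contains only the faster-decaying coefficients with $a\ne b$.

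**A majorant independent of the eigenstate**: Define three weighted moves on words.

- (m1) Replace $d_a$ by $\Theta_xd_b$, or $d_a^\dagger$ by $\Theta_xd_b^\dagger$, with weight $\psi_a(x)\psi_b(x)$.
- (m2) Replace $\Theta_x$ by $d_a^\dagger d_b$, with weight $J_{xy}D_y\psi_a(y)\psi_b(y)$, summed over $y$.
- (m3) Keep one fermion letter and erase all other letters, with weight 1.

Let $T_1$ be the nonnegative matrix that sums these moves over all positions. Put $T=T_1+T_1^2+T_1^3+T_1^4$. We claim that, entry by entry,

$$
|\mathcal L_1|\le T,\qquad|\mathcal M|\le T.\tag{A4}
$$

On a fermion letter, $\mathcal L_1$ is bounded by (m1), possibly followed by (m2). On $\Theta_x$, one further move (m2) precedes these. This proves the first inequality, and the second for the LDOS.

For the scattering rate, $U$ is summable, so every product of letters has operator norm at most 1. Consider

$$
Pw=\sum_ad_a\,\langle\Psi|\{d_a^\dagger,w\}|\Psi\rangle .
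$$

The anticommutator is a signed sum of terms of two kinds. In the first, one letter $d_a$ is deleted. In the second, one letter $\Theta_x$ is replaced by $u^x_{aa}d_a^\dagger$. The first kind is bounded by (m3). The second is bounded by (m2) with $a=b$, followed by (m3). The terms of $\mathcal M=\mathcal L_1-\mathcal L_1P$ thus correspond to distinct sequences of at most four moves, which proves Eq. (A4).

**Norms of words**: For summable $U$ we have $\|w\|_\Psi\le\sqrt2$. For $1/2<\alpha\le1$, we claim that in every sample the eigenstate average of $\|w\|^2_\Psi$ is bounded by a constant that depends only on $\alpha$ and the length $|w|$.

This average is a normalized trace over the half-filled sector. We may therefore evaluate it on Slater determinants $\sigma$ of the orbitals. Since $|u^x_{aa}|\le1$, both $\|w\sigma\|$ and $\|w^\dagger\sigma\|$ are at most

$$
\prod_{\Theta_x\text{ in }w}\bigl(|\Theta_x(\sigma)|+|w|\bigr).
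$$

A uniform half-filled $\sigma$ is obtained by pairing the orbitals at random and filling one member of each pair by a fair coin toss. Given the pairing, $\Theta_x(\sigma)$ is a sum of independent terms $\pm(u^x_{aa}-u^x_{bb})/2$. Jensen's inequality gives

$$
\sum_a(u^x_{aa})^2\le\sum_yU_{xy}^2\le C .
$$

All moments of $\Theta_x(\sigma)$ are therefore bounded, by Khintchine's inequality. Hölder's inequality proves the claim. The same argument in the site basis bounds the eigenstate average of $\|\Phi_xc_x\|_\Psi^2$.

## Appendix B: Fractional moments of the expansion

Let $h_0$ be the vector with entries $\psi_a(o)$ on the words $d_a$, and zero elsewhere. Put $h_k=T^kh_0$. These vectors do not depend on $\Psi$, $\omega$ or $V$.

**Lemma 1.** *Let $0<p\le1$, and suppose that $\sup_x\sum_yJ_{xy}^p$ is bounded uniformly in $L$. Then*

$$
Z_k=\mathbb E\sum_wh_k(w)^p
$$

*is bounded uniformly in $L$. For finite range, $Z_k\le[C(k+1)/p]^{C(k+1)}$.*

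*Proof.* Define $K(u,x)=\sum_a[\psi_a(u)\psi_a(x)]^p$. Insert $1=\sum_v\varphi_a(v)^2$. Then apply Jensen's inequality to the sum over $a$, using $\sum_a\varphi_a(v)^2=1$:

$$
K(u,x)\le\sum_v\Bigl[\sum_a\varphi_a(v)^2|\varphi_a(u)\varphi_a(x)|\Bigr]^{p/2}
\le\sum_v[Q(u,v)Q(v,x)]^{p/2}.
$$

Write $\|\cdot\|_m$ for the $L^m$ norm over the disorder. Since $0\le Q\le1$, we have $\|Q^s\|_m\le(\mathbb EQ)^{\min(s,1/m)}$ for $s>0$. The Cauchy–Schwarz inequality and Eq. (2) now give

$$
\sup_u\sum_x\|K(u,x)\|_m\le C(m/p)^{2d}.\tag{B1}
$$

The same estimate on $Q^s$ bounds every moment of $D_y$.

Next, expand $h_k$ as a sum over sequences of $j\le4k$ moves, and use $(\sum_i x_i)^p\le\sum_i x_i^p$. Fix the types of the moves, their positions, and their grouping into $k$ factors of $T$. Each move lengthens the word by at most one letter, so there are at most $[C(k+1)]^{4k}$ such choices.

It remains to sum over orbitals and sites. Every fermion letter has its own orbital index $a$, and is created at some site $u$ with a factor $\psi_a(u)$. There are two cases.

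- If the letter is later replaced by (m1) at a site $x$, the sum over $a$ gives $K(u,x)$.
- Otherwise, the sum gives $\sum_a\psi_a(u)^p\le\sum_xK(u,x)$, because $\sum_x\psi_a(x)^p\ge1$.

Each move (m2) joins a new site $y$ to an existing site $x$, with a factor $J_{xy}^pD_y^p$. The site variables therefore form a tree rooted at $o$, with at most $3j+1\le m:=12k+1$ edges.

Hölder's inequality bounds the expectation of the product over edges by the product of their $L^m$ norms. No independence is needed. Summing over the sites, starting from the leaves, gives at most $\kappa^m$, where

$$
\kappa=\max\Bigl\{1,\ C(m/p)^{2d},\ \sup_x\sum_yJ^p_{xy}\|D_y^p\|_m\Bigr\}.
$$

For finite range, the last entry is at most the number of interacting neighbours. ∎

## Appendix C: Spectral weight in a frequency window

Fix $\gamma\in[V,1]$ and an integer $n\ge1$, and put $g=V/\gamma$. Call a word *resonant* if $|\Omega_w-\omega|<2\gamma$. Let $\chi$ be the diagonal projection onto resonant words, with entries $\chi_w$. Define

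$$
M=\sum_a\frac{\psi_a(o)\,(1+\|\mathcal L_1d_a\|_\Psi)}{|\omega-E_a|},\qquad
B=\sum_{k=0}^{n+1}\sum_wh_k(w)\,\|w\|_\Psi\,(\chi_w+g^n).
$$

**Lemma 2.** *For every sample and every eigenstate, the measure in Eq. (3) satisfies*

$$
\mu\bigl([\omega-\tfrac\gamma2,\omega+\tfrac\gamma2]\bigr)\le16\gamma^2(1+M)^2B^2.\tag{C1}
$$

*Proof.* The diagonal matrix $\mathcal G(z)=(1-\chi)(z-\mathcal L_0)^{-1}$ is holomorphic for $|z-\omega|\le\gamma$. Its nonzero entries have modulus at most $2/|\omega-\Omega_w|\le1/\gamma$. Put

$$
X(z)=\mathcal G\sum_{k=0}^{n-1}(V\mathcal M\mathcal G)^kf,\qquad
Y(z)=\chi\sum_{k=0}^{n-1}(V\mathcal M\mathcal G)^kf+(V\mathcal M\mathcal G)^nf.
$$

Telescoping gives $(z-\mathcal L_0-V\mathcal M)X=f-Y$. By Eq. (4),

$$
(z-\mathcal K)\Pi X(z)=\Pi f-\Pi Y(z).\tag{C2}
$$

We first bound $Y$. For the LDOS, the entries of $f$ have modulus $\psi_a(o)^2$. Hence, entry by entry,

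$$
|\mathcal Gf|\le2Mh_0,\qquad|\chi f|\le2\gamma M\chi h_0 .
$$

Equation (A4) then gives $|(V\mathcal M\mathcal G)^kf|\le2\gamma Mg^kh_k$ for $k\ge1$. For the scattering rate, $|f|\le\gamma h_1$, and so $|(V\mathcal M\mathcal G)^kf|\le\gamma g^kh_{k+1}$ for $k\ge0$. In both cases,

$$
\|\Pi Y(z)\|_\Psi\le Y_*:=2\gamma(1+M)B\qquad\text{for }|z-\omega|\le\gamma .
$$

Expand $\Pi Y(z)=\sum_{j\ge0}Y_j[(z-\omega)/\gamma]^j$. Cauchy's estimate gives $\|Y_j\|_\Psi\le Y_*$.

Let $\lambda$ be an eigenvalue of $\mathcal K$ with $|\lambda-\omega|\le\gamma/2$. Set $z=\lambda$ in Eq. (C2) and project onto the eigenspace of $\lambda$. The left side vanishes. Summing over all such $\lambda$, and writing $\mathcal E$ for their total spectral projection, we find

$$
\mathcal E\,\Pi f=\sum_{j\ge0}\Bigl(\frac{\mathcal K-\omega}{\gamma}\Bigr)^j\mathcal E\,Y_j .
$$

The norm of the right side is at most $\sum_j2^{-j}Y_*=2Y_*$. Squaring gives Eq. (C1). ∎

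## Appendix D: Proof of Theorem 1

**Moments of $M$ and $B$**: We have $\int_I|\omega-E|^{-1/2}d\omega\le C$ for every $E$. Also,

$$
\|\mathcal L_1d_a\|_\Psi\le\sum_x|\varphi_a(x)|\,\|\Phi_xc_x\|_\Psi .
$$

The norm bounds of Appendix A and Eq. (B1) with $p=1/2$ give

$$
\langle M^{1/2}\rangle\le C\sup_o\sum_x\mathbb EK(o,x)\le C .
$$

Hence $\langle\ln(1+M)\rangle\le C$.

Now take any $p$ allowed by Lemma 1, and choose $n$ so that $g^{np}\le\gamma$. In a fixed sample, a given word is resonant on a set of frequencies of length at most $4\gamma$. Average first over $\omega$, then over $\Psi$, and finally over the disorder. This gives

$$
\langle B^p\rangle\le5\gamma\mathcal Z,\qquad\mathcal Z=C_n\sup_o\sum_{k=0}^{n+1}Z_k.\tag{D1}
$$

The constant $C_n$ comes from the norms of words. It equals $\sqrt2$ when $U$ is summable.

**Upper bounds**: Split Eq. (3) as $r=r_{\rm near}+r_{\rm far}$, according to whether or not $|\lambda-\omega|\le\gamma/4$. With $z=\omega+i\gamma$,

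$$
r_{\rm far}\le17\eta\,\|(z-\mathcal K)^{-1}\Pi f\|_\Psi^2 .
$$

For the scattering rate, this norm is at most $CV/\gamma\le C$. For the LDOS it is at most $M$, because $V\le\gamma$ and

$$
(z-\mathcal L)^{-1}d_a=\frac{d_a+V(z-\mathcal L)^{-1}\mathcal L_1d_a}{z-E_a}.
$$

Thus $r_{\rm far}\le C\eta(1+M)^2$ in both cases.

Divide $I$ into equal cells of length between $\gamma/5$ and $\gamma/4$. Let $\tilde r(\omega)$ be the mean of $r_{\rm near}$ over the cell that contains $\omega$. Only eigenvalues within $\gamma/2$ of $\omega$ contribute to it, and each Lorentzian integrates to $\pi$. Lemma 2 therefore gives, for every $\eta>0$,

$$
\tilde r\le C\gamma(1+M)^2B^2 .
$$

The quotient $r/(\tilde r+r_{\rm far})$ is at most $1+r_{\rm near}/\tilde r$, whose cell average is 2. If $\tilde r=0$, then $r_{\rm near}=0$ almost everywhere on the cell and there is nothing to estimate. Jensen's inequality and the bound on $\langle\ln(1+M)\rangle$ now give

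$$
\langle\ln r\rangle\le C+\langle\ln(\eta+\gamma B^2)\rangle .
$$

For any $B_*>0$,

$$
\ln(\eta+\gamma B^2)\le\ln(\eta+\gamma B_*^2)+\frac2p\Bigl(\frac B{B_*}\Bigr)^p .
$$

Choose $B_*^p=5\gamma\mathcal Z/p$ and use Eq. (D1). We obtain

$$
r_{\rm typ}\le C\Bigl[\eta+\gamma\Bigl(\frac{5\gamma\mathcal Z}{p}\Bigr)^{2/p}\Bigr],\tag{D2}
$$

where $C$ does not depend on $p$, $n$ or $\gamma$.

*Finite range.* Take $\gamma=V^{1/2}$ and $p=1/n$, so that $g^{np}=\gamma$. Lemma 1 gives $5\mathcal Z/p\le n^{Cn}$ for $n\ge2$. Choose

$$
n=\left\lfloor c_1\frac{\ln(1/V)}{\ln\ln(1/V)}\right\rfloor,
$$

with $c_1$ small enough that $n^{Cn}\le V^{-1/4}$. The second term in Eq. (D2) is then at most $V^{n/2}$. This gives Eq. (6) for both observables.

*Power law.* Take $\gamma=V^{1-s}$ with $s>0$ small, and fix $n\ge1/(sp)$. Then $\mathcal Z$ is bounded, and the second term in Eq. (D2) is at most $CV^{(1-s)(1+2/p)}$.

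For the LDOS, form (ii) of Eq. (A3) allows any $p\in(1/(\alpha+1),1]$. The exponent can therefore be made arbitrarily close to $2\alpha+3$. For the scattering rate, form (i) allows any $p\in(1/\alpha,1]$, and the exponent approaches $2\alpha+1$.

**Lower bound on the typical LDOS**: Here $\mu$ is a probability measure. Jensen's inequality gives

$$
\pi\rho\ge\frac{\eta}{\eta^2+\|(\mathcal L-\omega)c_o\|_\Psi^2}.\tag{D3}
$$

The average of the denominator is bounded uniformly in $L$. Hence $\rho_{\rm typ}\ge c\eta$.

**The average LDOS**: The sum rule $\int\rho\,d\omega=1$ gives $\rho_{\rm avg}\le1$. For $\eta\le1$, a normalized Lorentzian centred in $I$ has at least a quarter of its mass in $I$. Hence $\rho_{\rm avg}\ge\langle\mu(I)\rangle/4$.

Duhamel's formula gives

$$
\|(e^{-i\tau\mathcal L}-e^{-i\tau\mathcal L_0})c_o\|_\Psi\le V|\tau|\sum_xQ(o,x)\|\Phi_xc_x\|_\Psi,
$$

and the average of the right side is at most $CV|\tau|$. Let $0\le\phi\le1$ be a smooth function supported in $I$, with $\phi(0)=1$. Fourier transformation yields

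$$
\langle\mu(I)\rangle\ge\mathbb E\sum_a\varphi_a(o)^2\phi(E_a)-CV .
$$

As $L\to\infty$, the first term tends to the integral of $\phi$ against the Anderson density of states. This integral is positive, because zero lies in the almost sure spectrum [19]. Thus $\rho_{\rm avg}\ge c$ for $L\ge L_0$ and $V\le V_0$. Together with Eqs. (D2) and (D3), this proves Theorem 1. ∎

## Appendix E: Proof of Theorem 2

Let $S=\sum_xs(\epsilon_x)$. Then $\mathbb ES=0$, and $\partial_W\mathbb EX=\mathbb E[SX]$ for any function $X$ of the sample whose second moment is bounded in $W$. Derivatives are understood in the sense of absolute continuity. Bernstein's inequality gives $\|S\|_q\le C(\sqrt{qN}+q)$.

Take $q=\ln N\ge2$. Suppose $\|X\|_2$ is bounded by a fixed power of $N$. Hölder's inequality and interpolation between $L^1$ and $L^2$ give

$$
|\mathbb E[SX]|\le\|S\|_q\,\|X\|_1^{1-2/q}\,\|X\|_2^{2/q}\le C\sqrt{N\ln N}\,(1+\|X\|_1).\tag{E1}
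$$

This step is familiar from the level-one inequality in the analysis of Boolean functions.

Apply Eq. (E1) to $X_1=\bar r/r_{\rm avg}$, for which $\|X_1\|_1=1$. This proves the second bound in Eq. (9).

Next let $X_2=\ln r_{\rm avg}-\overline{\ln r}$. Then $\mathbb EX_2=|\ln R|$, and

$$
\frac{d\ln R}{dW}=-\mathbb E[SX_2]-\mathbb E[SX_1].
$$

Jensen's inequality gives $\mathbb Ee^{-X_2}\le\mathbb EX_1=1$. The negative part of $X_2$ therefore has mean at most 1, so $\|X_2\|_1\le|\ln R|+2$. By Eq. (8), both $\|X_1\|_2$ and $\|X_2\|_2$ are polynomially bounded. Equation (E1) now proves the first bound in Eq. (9).

Suppose that $\nu<2/d$ and $L^\Delta R(W_c+xL^{-1/\nu})\to F(x)$, with $F$ nonconstant. Choose $x_1$ with $F(x_1)>0$. At this point $|\ln R|=O(\ln L)$.

Integrate Eq. (9) from $x_1$ to any fixed $x_2$. Since $R\le1$, the change of $\ln(1+|\ln R|)$ is $O(L^{d/2-1/\nu}\sqrt{\ln L})$. The change of $\ln R$ is therefore

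$$
O\bigl(L^{d/2-1/\nu}\ln^{3/2}L\bigr)\longrightarrow0 .
$$

Thus $F(x_2)=F(x_1)$ for every $x_2$, a contradiction. The argument for $r_{\rm avg}$ is the same. ∎

We finally check the remarks that follow Theorem 2. For the LDOS, $\bar\rho\le1$ and $\rho\le1/(\pi\eta)$. Equation (D3) gives

$$
\pi\rho\ge\frac{\eta}{1+(CN+|\epsilon_o|)^2}.
$$

For the scattering rate, $\mu$ has total mass at most $CN^2$. Hence $\bar\Gamma\le CN^2$ and $\Gamma\le CN^2/\eta$, while the added floor supplies a lower bound. The first two conditions in Eq. (8) follow in both cases.
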